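\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\DeclareMathOperator{\Spu}{Sp_u}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Katznelson-Tzafriri theorem]{A short proof of the Katznelson-Tzafriri theorem on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Seifert's version of the Katznelson-Tzafriri theorem for bounded representations of abelian semigroups on Hilbert space. The proof applies Plancherel's theorem to a truncated orbit and uses nothing about the spectrum except its definition. It needs no limit isometries, unitary extensions or ultrapowers, and it also yields a quantified form of the result.
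\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a power-bounded operator on a complex Banach space, and let $f$ be a power series with absolutely summable coefficients. Katznelson and Tzafriri \cite{KT} showed that $\|T^nf(T)\|\to0$ as $n\to\infty$ if $f$ is of spectral synthesis with respect to $\sigma(T)\cap\mathbb{T}$. This means that $f$ can be approximated, in the Wiener algebra of the unit circle $\mathbb{T}$, by functions vanishing near that set. Analogues for $C_0$-semigroups and for representations of other abelian semigroups were obtained in \cite{ESZ}, \cite{Vu} and \cite{BV}; see \cite{BS1} for a survey.

On Hilbert space it is enough for $f$ to vanish on $\sigma(T)\cap\mathbb{T}$. This is due to Esterle, Strouse and Zouakia \cite{ESZ2} for contractions and to L\'eka \cite{Leka} for power-bounded operators. Seifert \cite[Theorem~3.1]{Sei} then proved the corresponding result for bounded representations of subsemigroups of locally compact abelian groups. His proof, which follows L\'eka's, passes to an ultrapower, from there to an isometric representation defined by a Banach limit, and from there to a unitary representation of the group. The spectrum has to be tracked through each construction, and the argument ends with the theory of commutative $C^*$-algebras. A second argument in \cite{Sei} shortens this last step but keeps the constructions. For $C_0$-semigroups, a later proof by Batty and Seifert \cite{BS2} covers more functions and avoids ultrapowers. It uses the limit isometric semigroup, the Besov functional calculus and Arveson's spectral subspaces.

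The present paper proves Seifert's theorem, stated as Theorem~\ref{main} below, in full generality and without leaving the given representation. There are two steps. A compactness argument shows that the operator in question is small on approximate eigenvectors, whichever unitary character they belong to (Lemma~\ref{cover}). Plancherel's theorem shows that the Fourier transform of a long piece of any orbit consists, in mean square, of such approximate eigenvectors (Proposition~\ref{est}). Section~2 fixes the notation, Section~3 contains the proof, and Section~4 records a quantified result.

The individual devices have earlier sources. Truncating an orbit to a F\o lner set is the basis of the transference method of Calder\'on \cite{Cal} and Coifman and Weiss \cite{CW}; see \cite{Haase} for semigroups. Controlling an orbit through its mean square and Plancherel's theorem is a familiar technique in stability theory, used for instance in \cite{Tom} and, for rates of decay of $\|T^n(I-T)\|$, in \cite{NS}. The estimate \eqref{almost} below is a mean-square counterpart of \cite[Lemma~2.2]{Leka} and \cite[Lemma~3.3]{Sei}, which treat one character at a time. What appears to be new is the combination of this estimate with Lemma~\ref{cover}, which makes all the auxiliary representations unnecessary.

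\section{Preliminaries}

Throughout, $G$ is a locally compact abelian group with Haar measure $\mu$ and dual group $\Gamma$, and $S$ is a measurable subsemigroup of $G$ with non-empty interior $S^\circ$ such that $G=S-S$. The further standing assumptions of \cite{Sei} will not be needed. Limits as $s\to\infty$ in $S$ refer to the direction in which $s\succeq t$ means $s-t\in S\cup\{0\}$. Every compact set $C\subset G$ satisfies
\begin{equation}\label{absorb}
t+C\subset S\quad\text{for all sufficiently large }t\in S.
\end{equation}
Indeed, since $S+S^\circ\subset S^\circ$ and $G=S-S$, the open sets $S^\circ-t$ increase with $t\in S$ and cover $G$.

A \emph{F\o lner net} for $S$ is a net $(\Omega_\alpha)$ of compact subsets of $S$ of positive measure such that
$$\delta_\alpha(t):=\frac{\mu\big(\Omega_\alpha\bigtriangleup(\Omega_\alpha+t)\big)}{\mu(\Omega_\alpha)}\to0$$
uniformly for $t$ in compact subsets of $S$. Such nets exist: the abelian group $G$ has one (see \cite[Chapter~4]{Pat}), and its members can be translated into $S$ by \eqref{absorb}. For each $b\in L^1(S)$,
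\begin{equation}\label{eta}
\eta_\alpha(b):=\int_S|b(t)|\,\delta_\alpha(t)^{1/2}\,\dd\mu(t)\to0,
\end{equation}
because $\delta_\alpha\le2$ and the integral of $|b|$ outside a suitable compact subset of $S$ is as small as desired.

A \emph{bounded representation} of $S$ on a complex Banach space $X$ is a strongly continuous homomorphism $T:S\to\mathcal{B}(X)$, with $T(0)=I$ if $0\in S$, for which $M:=\sup_{s\in S}\|T(s)\|$ is finite. For $b\in L^1(S)$, $\chi\in\Gamma$ and $x\in X$, put
$$\widehat{b}(\chi):=\int_Sb(s)\chi(s)\,\dd\mu(s),\qquad \widehat{b}(T)x:=\int_Sb(s)T(s)x\,\dd\mu(s).$$
Both transforms turn convolutions into products, and $\widehat{b}(T)$ commutes with every $T(s)$. As in \cite{BV} and \cite{Sei}, the \emph{unitary spectrum} of $T$ is
$$\Spu(T):=\big\{\chi\in\Gamma:|\widehat{b}(\chi)|\le\|\widehat{b}(T)\|\text{ for all }b\in L^1(S)\big\}.$$
It corresponds to $\sigma(T(1))\cap\mathbb{T}$ when $S=\mathbb{Z}_+$, and to the purely imaginary part of the spectrum of the generator when $S=\mathbb{R}_+$. Given $a\in L^1(S)$, write
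$$m(a):=\sup\{|\widehat{a}(\chi)|:\chi\in\Spu(T)\},$$
with $m(a)=0$ if $\Spu(T)$ is empty.

Two facts from Fourier analysis will be used. The first is the Riemann-Lebesgue lemma, by which $\widehat{b}\in C_0(\Gamma)$ for all $b\in L^1(S)$; see \cite[Theorem~1.2.4]{Rudin}. The second is Plancherel's theorem: if $X$ is a Hilbert space and the Haar measure on $\Gamma$ is suitably normalised, then
\begin{equation}\label{planch}
\int_\Gamma\bigg\|\int_G\overline{\chi(s)}u(s)\,\dd\mu(s)\bigg\|^2\dd\chi=\int_G\|u(s)\|^2\,\dd\mu(s)
\end{equation}
for all $u\in L^1(G;X)\cap L^2(G;X)$. This follows from the scalar case \cite[Theorem~1.6.1]{Rudin} by expanding $u$ in an orthonormal basis. The norm of $L^2(\Gamma;X)$ is denoted by $\|\cdot\|_2$.

\section{The theorem for bounded representations}

This section is devoted to the following result, which is \cite[Theorem~3.1]{Sei}.

\begin{thm}\label{main}
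For a bounded representation $T$ of $S$ on a Hilbert space $X$ and a function $a\in L^1(S)$, these three conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\widehat{a}$ vanishes on $\Spu(T)$;
\item for every $\chi\in\Spu(T)$ and every F\o lner net $(\Omega_\alpha)$ for $S$,
$$\lim_{\alpha}\frac{1}{\mu(\Omega_\alpha)}\bigg\|\int_{\Omega_\alpha}\overline{\chi(s)}T(s)\widehat{a}(T)\,\dd\mu(s)\bigg\|=0,$$
where the integral is a strong one;
\item $\lim_{s\to\infty}\|T(s)\widehat{a}(T)\|=0$.
\end{enumerate}
\end{thm}

The substantial implication is (i)$\implies$(iii). The first step towards it is valid on any Banach space, and it is the only step which involves the spectrum.

\begin{lem}\label{cover}
Let $T$ be a bounded representation of $S$ on a Banach space $X$, let $a\in L^1(S)$ and let $r>m(a)$. There is a finite set $B\subset L^1(S)$ such that
\begin{equation}\label{pointwise}
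\|\widehat{a}(T)y\|\le r\|y\|+\sum_{b\in B}\big\|\big(\widehat{b}(T)-\widehat{b}(\chi)\big)y\big\|
\end{equation}
for all $\chi\in\Gamma$ and all $y\in X$.
\end{lem}

\begin{proof}
The set $K:=\{\chi\in\Gamma:|\widehat{a}(\chi)|\ge r\}$ is compact and disjoint from $\Spu(T)$. Hence each $\chi\in K$ satisfies $|\widehat{b}(\chi)|>\|\widehat{b}(T)\|$ for some $b\in L^1(S)$. After $b$ has been multiplied by a large constant, $\chi$ lies in the open set
$$U_b:=\big\{\gamma\in\Gamma:|\widehat{b}(\gamma)|-\|\widehat{b}(T)\|>\|\widehat{a}(T)\|\big\}.$$
Choose a finite set $B$, containing $a$, such that the sets $U_b$ with $b\in B$ cover $K$. If $\chi\in K$, then $\chi\in U_b$ for some $b\in B$, and so
$$\|\widehat{a}(T)y\|\le\big(|\widehat{b}(\chi)|-\|\widehat{b}(T)\|\big)\|y\|\le\big\|\big(\widehat{b}(T)-\widehat{b}(\chi)\big)y\big\|.$$
If $\chi\notin K$, then $\|\widehat{a}(T)y\|\le r\|y\|+\|(\widehat{a}(T)-\widehat{a}(\chi))y\|$.
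\end{proof}

The second step is to apply \eqref{pointwise} to the Fourier transform of a truncated orbit.

\begin{prp}\label{est}
If $T$ is a bounded representation of $S$ on a Hilbert space $X$, then, for every $a\in L^1(S)$,
$$\limsup_{t\to\infty}\|T(t)\widehat{a}(T)\|\le M^2m(a).$$
\end{prp}

\begin{proof}
Let $r>m(a)$, and take $B$ from Lemma~\ref{cover}. Fix a member $\Omega=\Omega_\alpha$ of a F\o lner net and a unit vector $x\in X$, and define
$$v(\chi):=\frac{1}{\mu(\Omega)^{1/2}}\int_\Omega\overline{\chi(s)}T(s)x\,\dd\mu(s),\qquad\chi\in\Gamma.$$
By \eqref{planch},
\begin{equation}\label{norms}
\|v\|_2\le M\quad\text{and}\quad\|\widehat{a}(T)v\|_2^2=\frac{1}{\mu(\Omega)}\int_\Omega\|T(s)\widehat{a}(T)x\|^2\,\dd\mu(s).
\end{equation}
For $t\in S$, a change of variable gives
$$\big(T(t)-\chi(t)\big)v(\chi)=\frac{\chi(t)}{\mu(\Omega)^{1/2}}\int_S\big(\mathbf{1}_{\Omega+t}(s)-\mathbf{1}_\Omega(s)\big)\overline{\chi(s)}T(s)x\,\dd\mu(s).$$
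By \eqref{planch} again, this function of $\chi$ has norm at most $M\delta_\alpha(t)^{1/2}$ in $L^2(\Gamma;X)$. Multiply it by $b(t)$, where $b\in B$, and integrate over $t\in S$. Minkowski's integral inequality\footnote{No countability assumption on $G$ is needed here. The function $(T(t)-\chi(t))v(\chi)$ is jointly continuous, and both $b\in L^1(S)$ and $v\in C_0(\Gamma;X)$ are carried by $\sigma$-compact sets.} yields
\begin{equation}\label{almost}
\big\|\big(\widehat{b}(T)-\widehat{b}(\cdot)\big)v(\cdot)\big\|_2\le M\eta_\alpha(b).
\end{equation}
Putting $y=v(\chi)$ in \eqref{pointwise} and taking $L^2$-norms in $\chi$ therefore gives
$$\|\widehat{a}(T)v\|_2\le M\Big(r+\sum_{b\in B}\eta_\alpha(b)\Big).$$

By \eqref{absorb}, all sufficiently large $t\in S$ satisfy $t-\Omega\subset S$. For such $t$ and every $s\in\Omega$, the factorisation $T(t)=T(t-s)T(s)$ shows that $\|T(t)\widehat{a}(T)x\|\le M\|T(s)\widehat{a}(T)x\|$. Squaring, averaging over $s\in\Omega$ and using \eqref{norms} leads to
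$$\|T(t)\widehat{a}(T)x\|\le M\|\widehat{a}(T)v\|_2\le M^2\Big(r+\sum_{b\in B}\eta_\alpha(b)\Big).$$
Neither the right-hand side nor the range of $t$ depends on $x$, so the right-hand side is an upper bound for $\limsup_{t\to\infty}\|T(t)\widehat{a}(T)\|$. Since $B$ is finite and independent of $\alpha$, the sum tends to zero along the net by \eqref{eta}. It remains to let $r$ decrease to $m(a)$.
\end{proof}

The other two implications are elementary. The argument for (iii)$\implies$(ii) is essentially that of \cite[Remark~3.10]{Sei}.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{est} gives (i)$\implies$(iii). Now let $\chi\in\Spu(T)$, let $(\Omega_\alpha)$ be a F\o lner net, and put $b_\alpha:=\mu(\Omega_\alpha)^{-1}\overline{\chi}\,\mathbf{1}_{\Omega_\alpha}$. Then $\widehat{b_\alpha}(\chi)=1$, and the quantity whose limit is taken in (ii) is $\|\widehat{b_\alpha}(T)\widehat{a}(T)\|$.

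For $t\in S$, split $\Omega_\alpha$ into its parts inside and outside $\Omega_\alpha+t$. On the first part $\|T(s)\widehat{a}(T)\|\le M\|T(t)\widehat{a}(T)\|$, and the second has measure at most $\delta_\alpha(t)\mu(\Omega_\alpha)$. Hence
$$\|\widehat{b_\alpha}(T)\widehat{a}(T)\|\le M\|T(t)\widehat{a}(T)\|+M\|\widehat{a}(T)\|\,\delta_\alpha(t).$$
Taking the upper limit in $\alpha$ and then letting $t\to\infty$ proves (iii)$\implies$(ii). Finally, the definition of $\Spu(T)$, applied to $b_\alpha*a$, gives $|\widehat{a}(\chi)|\le\|\widehat{b_\alpha}(T)\widehat{a}(T)\|$. Thus (ii)$\implies$(i).
\end{proof}

\begin{rem}
L\'eka's theorem \cite[Theorem~2.1]{Leka} allows other operators in the commutant of $T$ (see also \cite[Remark~3.2]{Sei}), and so does the above method. Let $Q\in\mathcal{B}(X)$ commute with every $T(s)$. Then (ii) and (iii) remain equivalent when $\widehat{a}(T)$ is replaced by $R:=Q\widehat{a}(T)$. Taking $S=\mathbb{Z}_+$ and $a=\mathbf{1}_{\{0\}}$ recovers L\'eka's equivalence.

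The proof of (iii)$\implies$(ii) is unchanged. For the converse, assume (ii) for $R$ and let $r>0$. The open sets
$$V_b:=\big\{\chi\in\Gamma:|\widehat{b}(\chi)|>\|R\|+r^{-1}\|R\widehat{b}(T)\|\big\},\qquad b\in L^1(S),$$
cover $\Gamma$. Indeed, if $\chi\in\Spu(T)$, take a large multiple of a suitable $b_\alpha$. Otherwise take a large multiple of a high convolution power of some $b$ with $|\widehat{b}(\chi)|>\|\widehat{b}(T)\|$. For $\chi\in V_b$, the identity $\widehat{b}(\chi)R=R\widehat{b}(T)-R(\widehat{b}(T)-\widehat{b}(\chi))$ gives
$$\|Ry\|\le r\|y\|+\big\|\big(\widehat{b}(T)-\widehat{b}(\chi)\big)y\big\|,\qquad y\in X.$$
Outside the compact set $\{\chi:\|Q\|\,|\widehat{a}(\chi)|\ge r\}$ the same inequality holds with $b=\|Q\|a$. Hence \eqref{pointwise} holds for $R$ and some finite $B$, and the proof of Proposition~\ref{est} shows that $\limsup_{t\to\infty}\|T(t)R\|\le M^2r$.

The factor $\widehat{a}(T)$ in $R$ cannot be dropped in general. The $C_0$-semigroup on $\ell^2(\mathbb{N})$ given by $T(s)e_n=\mathrm{e}^{(\ii n-1/n)s}e_n$ has empty unitary spectrum, but $\|T(s)\|=1$ for all $s\ge0$.
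\end{rem}

\section{A quantified result}

Proposition~\ref{est} does not require $\widehat{a}$ to vanish on the unitary spectrum, so it also determines the asymptotic size of $\|T(s)\widehat{a}(T)\|$ up to the factor $M^2$.

\begin{cor}\label{quant}
If $T$ is a bounded representation of $S$ on a Hilbert space and $a\in L^1(S)$, then
$$m(a)\le\inf_{s\in S}\|T(s)\widehat{a}(T)\|\le\limsup_{s\to\infty}\|T(s)\widehat{a}(T)\|\le M^2m(a).$$
In particular, $\|T(s)\widehat{a}(T)\|\to m(a)$ as $s\to\infty$ if $T$ is contractive.
\end{cor}

\begin{proof}
Extend $a$ by zero to $G$ and let $s\in S$. The translate $a(\,\cdot-s)\in L^1(S)$ has transforms $\chi(s)\widehat{a}(\chi)$ and $T(s)\widehat{a}(T)$, so the first inequality follows from the definition of $\Spu(T)$, as in \cite[Lemma~3.9]{Sei}. The last inequality is Proposition~\ref{est}.
\end{proof}

\begin{rem}
For contractions, limit formulae of this kind are due to Mustafayev \cite{Mus} and Zarrabi \cite{Zarr}; see also the account in \cite[Sections~2 and~5]{BS1}. Corollary~\ref{quant} contains \cite[Theorem~4.2]{Sei}, since $m(a)\le\|a-b\|_1$ for every $b\in L^1(G)$ whose Fourier transform vanishes on $\Spu(T)$. It also shows that the Helson set hypothesis and the Helson constant can be removed from \cite[Corollary~4.3]{Sei}.
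\end{rem}

\end{document}
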